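\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Conformal invariance for tilings by long ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it ribbon} of order $n$ is a path of $n$ grid squares that
takes only upward and rightward steps. Sheffield attached to each
ribbon tiling a height function with $n$ components, and asked
whether the conformal invariance of domino tilings (the case
$n=2$) extends to larger $n$. We prove that it does in the limit
of long ribbons. Every bounded simply connected Lipschitz domain
is approximated by regions on which the components of the height
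function of a uniformly random tiling converge to independent
Gaussian free fields with zero boundary values. Here $n$ tends to
infinity first, and then the size of the region, measured in
ribbon lengths. The conformal structure is obtained from that of
the grid by a stretch of factor $\pi/2$.

We also prove a version for every fixed $n$, with $n-1$
independent fields, for regions in which one type of tile
predominates.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Random ribbon tilings}
Center the squares of the grid at the points of $\Z^2$, and say
that a point $(x,y)$ of the plane has {\it level} $c=x+y$ and {\it
abscissa} $u=(x-y)/2$. We picture the plane turned so that the
levels are horizontal. A {\it ribbon} of order $n$ is a chain of
$n$ squares on consecutive levels, each sharing an edge with the
next. Its lowest square is its {\it root}, and its {\it type} is
the level of its root modulo $n$.

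Pak \cite{P} began the study of ribbon tilings of general regions.
Sheffield \cite{S}, building on Conway and Lagarias \cite{CL} and
Thurston \cite{T}, showed that a tiling of a simply connected
region is encoded by a {\it height function}
$H=(H_0,\ldots,H_{n-1})$ on the vertices of the grid. We use one
half of his function. Let $e_j$, for $j\in\Z/n\Z$, be the standard
basis of $\mathbb R^n$, and walk from left to right along an edge
that separates levels $c-1$ and $c$. Then $H$ changes by $e_c/2$
if the edge does not cut a tile, and by $e_j-e_c/2$ if it cuts a
tile of type $j$. Along any one level, $H_j$ simply counts tiles
of type $j$. The sum of the components does not depend on the
tiling. We extend $H$ to the plane by using the nearest vertex.

For dominoes, Kenyon \cite{K1,K2} proved that a smooth simply
connected domain can be approximated by regions on which the
height fluctuations of a uniformly random tiling converge to the
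Gaussian free field, a conformally invariant random distribution.
His theorem has been carried to many other planar dimer models and
boundary conditions; see \cite{BLR}, \cite{CLR}, and \cite{H}.
Sheffield \cite[Section 5]{S} listed eight results about dominoes,
ending with conformal invariance, and asked which of them hold for
ribbons. When $n\geq3$, the determinantal formulas and spanning
tree bijections used for dimers are not available. There are exact
counts for special regions \cite{AJ,CK} and bounds on the entropy
\cite{CK,BCK}, but we know of no earlier scaling limit for the
fluctuations of the multidimensional height function.

Like Kenyon, we will choose the boundary of our regions with some
care. We let a random tiling choose it for us. Let $N\geq4$ be
even, put $L=nN$, and roll the plane into a cylinder by taking
abscissas modulo $L$. Call a tiling {\it balanced} if every level
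meets exactly $N$ tiles of each type. The uniform measures on
balanced tilings of longer and longer pieces of the cylinder
converge to a measure $\mathbb P$ (see Section \ref{words}). We
identify the cylinder with $\mathcal C=\mathbb C/2\pi\Z$ through
the coordinate
\begin{equation}\label{zdef}
z=\frac{2\pi u}{L}+\frac{2ic}{nN}.
\end{equation}
This is a multiple of $\frac\pi2(x-y)+i(x+y)$, so it stretches the
grid by $\pi/2$ along the levels. In this coordinate a tile has
diameter $O(1/N)$.

Let $D$ be a bounded simply connected domain with Lipschitz
boundary, scaled so that its closure lies in
$\{0<\operatorname{Re}z<2\pi\}$, and fix $z_0\in D$. Sample a
tiling from $\mathbb P$, take the union of the tiles contained in
$D$, and let $R$ be its component containing $z_0$. For large $N$,
the region $R$ contains any given compact subset of $D$. It is
simply connected, because anything surrounded by a cycle of
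squares of $R$ lies in $D$. Let $\mathcal E$ be the $\sigma$-field
generated by the tiles not contained in $D$. Given $\mathcal E$,
the tiling of $R$ is uniformly distributed among all ribbon
tilings of $R$.

Write $\E_R$ for the average over all tilings of $R$, and
$\ip gf$ for the integral of $gf$ in the coordinate $z$. Let
$\mathcal G_D(f)=\ip f{(-\Delta)^{-1}f}$, where the Laplacian has
zero boundary values on $D$. The {\it Gaussian free field} on $D$
is the centered Gaussian field whose pairing with $f$ has variance
$\mathcal G_D(f)$.

\begin{thm}\label{main}
For all $k$ and all real $f_1,\ldots,f_k\in C_c^\infty(D)$,
$$
\lim_{N\to\infty}\limsup_{n\to\infty}\max_{j_1,\ldots,j_k}
\E\left|\E_R\,e^{i\sum_l\ip{H_{j_l}-\E_RH_{j_l}}{f_l}}
-e^{-\frac1{2\pi}\sum_l\mathcal G_D(f_l)}\right|=0,
$$
where the maximum is over distinct types and the outer expectation
is over $R$.
\end{thm}

In other words, for all but a vanishing proportion of the regions
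$R$, the fields $\sqrt\pi(H_{j_l}-\E_RH_{j_l})$ of a uniformly
random tiling of $R$ are close in law to independent Gaussian free
fields on $D$.

There is also a statement for fixed $n$. We keep the coordinate
\eqref{zdef}, but now let $L$ be much larger than $nN$. The
regions are then very wide compared with their height, and most of
their tiles have type $0$.

\begin{thm}\label{fixed}
Fix $n\geq2$. There are random simply connected regions
$R=R_{N,L}\subset D$, containing any given compact subset of $D$
when $N$ and $L$ are large, such that for all real
$f_1,\ldots,f_{n-1}\in C_c^\infty(D)$,
$$
\lim_{N\to\infty}\limsup_{L\to\infty}
\E\left|\E_R\,e^{i\sum_j\ip{H_j-\E_RH_j}{f_j}}
-e^{-\frac1{2\pi}\sum_j\mathcal G_D(f_j)}\right|=0.
$$
\end{thm}

Both theorems involve an iterated limit. We do not prove conformal
invariance for fixed $n\geq3$ with equally frequent types, and we
do not treat arbitrary boundaries.

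\subsection{Beads}
Our proofs pass through a continuous model, which we now define.
Two finite subsets of the circle $\mathbb R/N\Z$ {\it interlace}
if they are disjoint and their points alternate. For an $N$-point
set $X$, let $\Omega(X)$ be the multiple of
$\prod_{a<b}|\sin(\pi(x_a-x_b)/N)|$ with $\int\Omega^2=1$. The
{\it bead process} is the stationary Markov chain
$(X_t)_{t\in\Z}$ in which $X_t$ has density $\Omega^2$ and, given
$X_t$, the next {\it row} $X_{t+1}$ has density proportional to
$\Omega$ on the sets interlacing $X_t$. This is the circular form
of Boutillier's bead model \cite{B}; see Metcalfe, O'Connell, and
Warren \cite{MOW} and Johnston \cite{J}.

Its height function $h$ is determined, up to a constant, by two
rules: $h(x,t)+x$ is a step function of $x$ that jumps by one at
each bead of $X_t$, and $|h(x,t+1)-h(x,t)|=1/2$. We place $(x,t)$
at the point $(2\pi x+2it)/N$ of $\mathcal C$, and set
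$h(x,t)=h(x,\lfloor t\rfloor)$ for real $t$. On the cylinder we
likewise subtract $Nu/L$ from $H_j$, which makes it single-valued.

Let $B\subset D$ be an open rectangle with sides parallel to the
real and imaginary axes. Let $\mathcal O_B$ be the event that
every row has a bead outside $B$. On this event, the beads outside
$B$ determine $h$ outside $B$. We call a function $F$ of the bead
process {\it blind} to $B$ if, almost surely on $\mathcal O_B$, it
equals a function of the beads outside $B$. A function of several
independent processes is blind to $B$ if it is so in each process
when the others are held fixed.

Given a ribbon tiling and an integer $j$, let $X^j_t$ be the set
of abscissas of the roots at level $j+nt$, multiplied by $N/L$.

\begin{thm}\label{decouple}
Fix $N$ and $k$, and let $n\to\infty$. Let $j_1,\ldots,j_k$ be
distinct elements of $\{0,\ldots,n-1\}$, which may depend on $n$.
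\begin{enumerate}
\item Under $\mathbb P$, the processes $X^{j_1},\ldots,X^{j_k}$
converge in law to independent bead processes. If the ratios
$j_l/n$ converge, then the $H_{j_l}$ converge jointly with them
(locally in $L^1$, modulo constants) to the bead height functions,
each translated vertically by at most one row.
\item Let $F_n$ be $\mathcal E$-measurable with $|F_n|\leq1$, and
suppose that along a subsequence $F_n$ converges in law to $F$
jointly with these processes. Then the conditional expectation of
$F$ given the $k$ bead processes is blind to every rectangle at
distance at least $100/N$ from $\mathcal C\setminus D$.
\end{enumerate}
\end{thm}

Let $\mathcal H$ be the Hilbert space of functions on $\mathcal C$
modulo constants, with norm $\|\nabla g\|_2$. A function $f\in
C_c^\infty(\mathcal C)$ with integral zero defines a functional on
$\mathcal H$, whose norm we denote by $\|f\|_*$. Let $\Gamma$ be
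the centered Gaussian field with $\E\Gamma(f)^2=\|f\|_*^2$.

\begin{thm}\label{beads}
Let $h$ be the height function of the bead process, and let
$N\to\infty$.
\begin{enumerate}
\item For $f\in C_c^\infty(\mathcal C)$ with integral zero, $\ip
hf$ converges to $\Gamma(f)/\sqrt\pi$ in law and in second moment.
\item Suppose that $|F_N|\leq1$, and that for each rectangle $B$
with closure in $D$, the function $F_N$ is blind to $B$ for all
large $N$. Then for real $\phi\in C_c^\infty(D)$,
$$\E\bigl[F_Ne^{i\ip h{\Delta\phi}}\bigr]
-\E[F_N]\,e^{-\|\nabla\phi\|_2^2/2\pi}\longrightarrow0.$$
\end{enumerate}
\end{thm}

The first part is of a familiar kind; compare \cite{D} and
\cite{ARV}. The second says that the Markov property of the free
field survives conditioning on all the microscopic information
outside $D$.

Given these two theorems, we now deduce Theorem \ref{main}. We use
the following form of the Markov property. If $U$ is a bounded
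Lipschitz domain, the elements of $\mathcal H$ that are constant
off $\overline U$ make up $H_0^1(U)$. Hence the dual of $\mathcal
H$ is the orthogonal sum of two closed spaces. One is spanned by
the $\Delta\phi$ with $\phi\in C_c^\infty(U)$, and the other by the
test functions of integral zero supported off $\overline U$.

Write $o(1)$ for a quantity that vanishes in the iterated limit,
and take the types that attain the maximum. Normalize $H$ at a
fixed vertex away from $D$. Its values away from $D$ and on the
boundary of $R$ are then $\mathcal E$-measurable. The vertical
translation in Theorem \ref{decouple} is harmless. Indeed $h=O(N)$
on compact sets, so the translation changes $\ip hf$ by
$O(1/N)(1+|\ip h{f'}|)$, where $f'$ is the vertical derivative of
$f$. For fixed $N$ the pairings $\ip{H_j}f$ are bounded, so the
first parts of the two theorems give
\begin{equation}\label{second}
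\E\ip{H_{j_l}}f^2=\|f\|_*^2/\pi+o(1)\qquad\text{if }\textstyle\int f=0.
\end{equation}

Let $\phi_l\in C_c^\infty(D)$, and put
$\xi=\sum_l\ip{H_{j_l}}{\Delta\phi_l}$ and
$v=\sum_l\|\nabla\phi_l\|_2^2/\pi$. We claim that for real $s$,
\begin{equation}\label{cond}
\E\left|\E[e^{is\xi}\mid\mathcal E]-e^{-s^2v/2}\right|=o(1).
\end{equation}
The left side is $\E[F_n(e^{is\xi}-e^{-s^2v/2})]$ for some
$\mathcal E$-measurable $F_n$ with $|F_n|\leq1$. For each $N$, pass
to a convergent subsequence along which the upper limit in $n$ is
attained. Theorem \ref{decouple} replaces $F_n$ by a blind function
of $k$ independent bead processes. We then apply Theorem
\ref{beads}(2) to one process at a time, integrating out the
others. This proves \eqref{cond}. Since $|\xi-s^{-1}\sin s\xi|\leq
|s|\xi^2$, it follows from \eqref{second} and \eqref{cond} that
$\E|\E[\xi\mid\mathcal E]|=o(1)$.

Finally, given $\delta>0$, the Markov property lets us write
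$f_l=\Delta\phi_l+g_l+r_l$. Here $g_l$ is supported off $\overline
D$, $\int r_l=0$, $\|r_l\|_*<\delta$, and $\|\nabla\phi_l\|_2^2$ is
within $\delta$ of $\mathcal G_D(f_l)$. The term
$\ip{H_{j_l}}{g_l}$ is $\mathcal E$-measurable and disappears on
centering. The term $\ip{H_{j_l}}{r_l}$ is small by
\eqref{second}. Letting $\delta\to0$ proves Theorem \ref{main}.

We prove Theorem \ref{beads} in Section \ref{beadsection} and
Theorem \ref{decouple} in Section \ref{longsection}. Section
\ref{fixedsection} treats fixed $n$, and Section \ref{opensection}
lists some questions that remain.

\section{The Bead Process}\label{beadsection}
\subsection{The Transfer Operator}
We first recall how to diagonalize the interlacing relation
(compare \cite{MOW,J}). Let $\mathcal X_M$ be the space of sets
$0\leq x_1<\cdots<x_M<N$, with Lebesgue measure. Let $A_M$ be the
operator on $L^2(\mathcal X_M)$ whose kernel $A_M(X,Y)$ is the
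indicator that $X$ and $Y$ interlace. As $K$ ranges over the
$M$-element sets of {\it modes} in $\Z+\frac{M-1}2$, the functions
$$S_K(X)=N^{-M/2}\det\bigl[e^{2\pi imx_a/N}\bigr]_{1\leq a\leq M,\ m\in K}$$
form an orthonormal basis. The determinant is unchanged when
$(x_1,\ldots,x_M)$ is replaced by $(x_2,\ldots,x_{M+1})$, where
$x_{M+1}=x_1+N$. If $Y$ interlaces $X$, lift its points so that
$x_a<y_a<x_{a+1}$, and put $d(X,Y)=\frac12-\frac1N\sum_a(y_a-x_a)$.

\begin{lem}\label{spectrum}
We have $\int A_M(X,Y)e^{-i\alpha d(X,Y)}S_K(Y)\,dY
=\Lambda_K(\alpha)S_K(X)$, where
$$\Lambda_K(\alpha)=\bigl(e^{i\alpha/2}+(-1)^Me^{-i\alpha/2}\bigr)
\prod_{m\in K}\frac{N}{i(2\pi m+\alpha)},$$
extended to all real $\alpha$ by continuity.
\end{lem}

\begin{proof}
Put $\kappa=(2\pi m+\alpha)/N$. Integrating each $y_a$ over
$(x_a,x_{a+1})$ turns $\det[e^{i\kappa y_a}]$ into
$\det[(e^{i\kappa x_{a+1}}-e^{i\kappa x_a})/i\kappa]$. In every
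column, $e^{i\kappa x_{M+1}}=\zeta e^{i\kappa x_1}$ with
$\zeta=(-1)^{M-1}e^{i\alpha}$. So the result is $\det[e^{i\kappa
x_a}]$ times $(-1)^M(1-\zeta)\prod(i\kappa)^{-1}$.
\end{proof}

The largest value $\lambda_M$ of $|\Lambda_K(0)|$ is attained only
at $K_M=\{-\frac{M-1}2,\ldots,\frac{M-1}2\}$. Writing
$\lambda=\lambda_N$, we find
$$\lambda=\frac{2(N/\pi)^N}{((N-1)!!)^2},\qquad
\lambda_{N+1}=\frac{N(N/\pi)^N}{(N!!)^2},\qquad
\lambda_{N-1}=\pi^2\lambda_{N+1}.$$
Wallis's inequality $((N-1)!!/N!!)^2\leq2/\pi N$ gives
\begin{equation}\label{wallis}
\pi\lambda_{N+1}=\lambda_{N-1}/\pi\leq\lambda.
\end{equation}
By Vandermonde's formula, $S_{K_N}$ is a constant of modulus one
times $\Omega$. Hence the rows $X_r,\ldots,X_{r'}$ of the bead
process have joint density
\begin{equation}\label{density}
\lambda^{r-r'}\,\Omega(X_r)\,\Omega(X_{r'})\prod_{r\leq t<r'}A_N(X_t,X_{t+1}).
\end{equation}
In particular, any finite set of beads is uniformly distributed
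given the others.

We also use a standard fact about determinantal processes. Let
$\Pi$ be the projection onto the span of orthonormal functions
$g_1,\ldots,g_M$. Under the density $|\det[g_b(x_a)]|^2$, the sum
$\sum_a\chi(x_a)$ has
\begin{equation}\label{dpp}
\text{mean }\operatorname{tr}(\chi\Pi)\quad\text{and variance }
\tfrac12\|\chi\Pi-\Pi\chi\|_{HS}^2.
\end{equation}
For example, $p_q(t)=\sum_{x\in X_t}e^{2\pi iqx/N}$ satisfies
$\E|p_q(t)|^2=\min(|q|,N)$ for $q\neq0$. The sum over one row of a
fixed smooth periodic function of $x/N$ therefore has bounded
variance. Chebyshev's inequality and a union bound over $O(N)$
rows show that $\mathcal O_B$ has probability $1-O(1/N)$.

\subsection{The Free Field on the Cylinder}
\begin{proof}[Proof of Theorem \ref{beads}(1)]
With $d_t=d(X_t,X_{t+1})$, the Fourier series of $h$ is
$$h(x,t)=h_0(t)+\sum_{q\neq0}\frac{p_{-q}(t)}{2\pi iq}e^{2\pi iqx/N},
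\qquad h_0(t+1)-h_0(t)=d_t.$$
Since $f$ is smooth, the terms with large $|q|$ contribute little
to $\ip hf$ in $L^2$, uniformly in $N$. We may thus keep finitely
many. The contribution of $h_0$ is $\sum_t\alpha_td_t$, where
$\alpha_t=\alpha(2(t+1)/N)$ and
$\alpha(\tau)=\int_{\operatorname{Im}z>\tau}f$ has compact support.
We compute
\begin{equation}\label{moment}
\E\Bigl[e^{-i\sum_t\alpha_td_t}\,p_{q_1}(t_1)\cdots p_{q_r}(t_r)\Bigr],
\qquad t_1,\ldots,t_r=O(N),
\end{equation}
in the basis $S_K$.

Multiplication by $p_q$ turns $S_K$ into the sum of the
determinants obtained by adding $q$ to one mode. Starting from
$K_N$, we meet boundedly many sets $K$. Each comes from
rearranging modes near $N/2$ and, separately, modes near $-N/2$.
Put $e(K)=\sum_{m\in K}|m|-\sum_{m\in K_N}|m|$. For these $K$ and
bounded $\alpha$, Lemma \ref{spectrum} and the product formula for
the cosine give
$$\Lambda_K(\alpha)/\lambda=
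\exp\Bigl(-\frac{2e(K)}N-\frac{\alpha^2}{2\pi^2N}+O(N^{-2})\Bigr).$$
For large $N$, the operator $p_q$ acts on these vectors as
$a_{-q}+a'_q$, where the two terms act at the two ends of $K_N$.
They are two commuting copies of the operators of the
boson--fermion correspondence \cite{KR}. That is,
$[a_q,a_{q'}]=q\delta_{q+q',0}$, the operator $a_q$ lowers $e$ by
$q$, and $a_qS_{K_N}=0$ for $q>0$; the same holds for $a'$.

By Wick's formula, \eqref{moment} is, up to a uniform error
$o(1)$, equal to $\exp(-\frac1{4\pi^2}\int\alpha^2)$ times the
corresponding moment of centered Gaussian variables with
$$\E\,p_q(t)p_{q'}(t')=\delta_{q+q',0}\,|q|\,e^{-2|q||t-t'|/N}.$$
So in the variable $\tau=2t/N$, the $q$th Fourier coefficient of
$h$ has limiting covariance $e^{-|q||\tau-\tau'|}/4\pi^2|q|$, and
$h_0$ becomes an independent Brownian motion of variance
$1/2\pi^2$ per unit time. This describes $\Gamma/\sqrt\pi$, and
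convergence in law follows.

The $d_t$ are independent, since $S_{K_N}$ is an eigenfunction for
every $\alpha$. They are centered, with variance asymptotic to
$1/\pi^2N$. Thus both parts of $\ip hf$ converge together with
their second moments, and $\ip hf^2$ is uniformly integrable.
\end{proof}

\subsection{Two Estimates}
We will show that conditional means of $h$ are nearly harmonic.
The method is to bound a two-point function that satisfies a
discrete Cauchy--Riemann equation, in the spirit of \cite{K1} and
\cite{CLR}. Our bound comes from configurations in which a stretch
of rows has one bead too few or one too many. For $X\in\mathcal
X_{N-1}$ and $Y\in\mathcal X_{N+1}$, put
$$U_x(X)=\Omega(X\cup\{x\}),\qquad
V_x(Y)=\frac1\lambda\int_{\mathcal X_N}A_{N+1}(X'\cup\{x\},Y)\,\Omega(X')\,dX'.$$
The next lemma is related to Lenard's theorem that impenetrable
bosons do not condense \cite{L}. We prove it with the slowly
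varying test functions that Ghosh and Peres \cite{GP} used to
establish rigidity.

\begin{lem}\label{defect}
The inner products
$$\ip{U_y}{(A_{N-1}/\lambda_{N-1})^rU_x}\quad\text{and}\quad
\ip{V_y}{(A_{N+1}/\lambda_{N+1})^rV_x},\qquad r\geq0,$$
are bounded by an absolute constant. For each $\epsilon>0$ they
tend to zero as $N\to\infty$, uniformly in $x$, $y$, and
$r\geq\epsilon N$.
\end{lem}

\begin{proof}
Let $P$ be the projection onto the modes in $K_N$. Then $U_0^2$ is
the determinantal density for $P-g\otimes g$, where $g(x)=\sin(\pi
x)/(N\sin(\pi x/N))$. Integrating as in Lemma \ref{spectrum} shows
that $V_0$ is the absolute value of the determinant formed from
the modes in $K_N$ and the constant function $1/2$. The part of
this constant orthogonal to those modes is
$$\sum_{m>N/2}\frac{\sin(2\pi mx/N)}{\pi m}\qquad(m\in\Z+\tfrac12),$$
and its norm tends to $1/\pi$. If $g$ is its normalization, then
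$V_0^2$ is a bounded multiple of the determinantal density for
$P+g\otimes g$. Thus $U_x$ and $V_x$ have bounded norms, which
proves the first assertion. In both cases $|g(x)|\leq
C/\operatorname{dist}(x,N\Z)$; for $V_0$ this follows from
summation by parts.

Now let $M=N\pm1$ and expand in the $S_K$. Those $K$ with
$|\Lambda_K(0)/\lambda_M|^{\epsilon N}<\delta$ contribute
$O(\delta)$ in total. By Lemma \ref{spectrum}, every other $K$
differs from $K_M$ only in modes within a bounded distance of $\pm
N/2$, so there are boundedly many of them. Since $|S_K|$ is
invariant under rotations, it suffices to show that
$\ip{|S_K|}{U_0}$ and $\ip{|S_K|}{V_0}$ tend to zero for such $K$.

Given $\rho>1$, choose $\chi\in C_c^\infty(\mathbb R)$ with
$0\leq\chi\leq1$, with $\chi=1$ on $[-\rho,\rho]$, and with
$\int|\kappa||\hat\chi(\kappa)|^2d\kappa\leq1/\rho$. A logarithmic
cutoff does this. For large $N$ we may regard $\chi$ as a function
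on the circle. By \eqref{dpp}, under $|S_K|^2$ the sum
$\sum\chi(x_a)$ has mean $\int\chi+o(1)$ and variance
$O(1/\rho)+o(1)$, because each altered mode changes the commutator
by $O(N^{-1/2})$. Under the density for $P\pm g\otimes g$ it has
mean $\int\chi\pm1+O(1/\rho)$ and variance $O(1/\rho)+o(1)$,
because $g$ has mass $O(1/\rho)$ where $\chi\neq1$. So the two
densities give probability $1-O(1/\rho)-o(1)$ to disjoint events.
By the Cauchy--Schwarz inequality, the inner product of their
square roots is $O(\rho^{-1/2})+o(1)$. Let $\rho\to\infty$.
\end{proof}

The second estimate takes the place of Cauchy's integral formula.

\begin{lem}\label{cauchy}
Let $\ell\geq4$ be even. Suppose that $v\in C^{2\ell}[-\ell,\ell]$
satisfies $|v^{(r)}|\leq\eta_r$ for $0\leq r\leq2\ell$, and put
$\eta=\eta_0+\eta_{2\ell}+\ell^{-1}\sum_r\eta_r$. Then, with an
absolute constant $C$,
$$|v^{(\ell)}(0)|\leq C\eta,\qquad
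|v^{(\ell)}(0)+v^{(\ell-2)}(0)|\leq C\eta/\ell.$$
\end{lem}

\begin{proof}
Let $b=0$ for the first inequality and $b=1$ for the second. Let
$g$ have Fourier transform
$$\hat g(\kappa)=\frac{(i\kappa)^\ell(1-\kappa^{-2})^b}{1+\kappa^{2\ell}},
\qquad\text{so that}\qquad
g+g^{(2\ell)}=\delta^{(\ell)}+b\,\delta^{(\ell-2)}.$$
Integration by parts gives
$$v^{(\ell)}(0)+b\,v^{(\ell-2)}(0)=\int_{-\ell}^\ell g\,(v+v^{(2\ell)})
+\sum_{r=0}^{2\ell-1}\pm\Bigl[g^{(2\ell-1-r)}v^{(r)}\Bigr]_{-\ell}^{\ell}.$$
With $|\kappa|=e^\sigma$ we have $|\hat
g|=|1-e^{-2\sigma}|^b/(2\cosh\ell\sigma)$. Hence $\|\hat
g\|_2=O(\ell^{-b-1/2})$ and $\|\hat g'\|_2=O(\ell^{-b+1/2})$. The
inequality $\|g\|_1^2\leq C\|\hat g\|_2\|\hat g'\|_2$ then gives
$\|g\|_1=O(\ell^{-b})$.

The poles of $\hat g$ are at $e^{i\theta}$, where $\theta$ is an
odd multiple of $\pi/2\ell$. The residues have modulus
$|2\sin\theta|^b/2\ell$. So every derivative of $g$ at $\pm\ell$ is
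at most
$$\ell^{-1}\sum_\theta|\sin\theta|^be^{-\ell|\sin\theta|}=O(\ell^{-b-1})$$
in absolute value. Both inequalities follow.
\end{proof}

\subsection{Conditional Means Are Harmonic}
\begin{lem}\label{harmonic}
Let $B\subset D$ be a rectangle and $\phi\in C_c^\infty(B)$. Then
$\E[F\ip h{\Delta\phi}]\to0$ as $N\to\infty$, uniformly over
functions $F$ of the beads outside $B$ with $|F|\leq1$.
\end{lem}

\begin{proof}
In bead coordinates, $B$ is an interval $I\subset(0,N)$ times a
range $J$ of rows. By martingale convergence we may assume that
$F$ involves finitely many rows. We extend $F$, with the same
bound, to rows having any number of beads outside $B$. Since $\ip
h{\Delta\phi}$ is centered, we may subtract a constant and assume
that $\E F=0$ and $|F|\leq2$.

Identify functions on $\mathcal X_M$ with antisymmetric functions
of $M$ variables, and define
$$(T\Phi)(Y)=\frac2\lambda\int_{\mathcal X_M}
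\det\bigl[\tfrac12\sgn(y_b-x_a)\bigr]\Phi(X)\,dX.$$
The determinant vanishes unless $X$ and $Y$ interlace. It is then
$1/2$ if $x_1<y_1$, and $(-1)^M/2$ otherwise. So the kernel of $T$
has absolute value $A_M/\lambda$, and $T=A_N/\lambda$ when $M=N$.
Let $\psi(y)$ be the operator that sets the first variable equal
to $y$, and let $\psi^*(x)$ be its formal adjoint, which inserts a
bead at $x$. These satisfy
$\psi(y)\psi^*(x)+\psi^*(x)\psi(y)=\delta(x-y)$. Differentiating
one column or row of the determinant gives
\begin{equation}\label{motion}
\partial_y\,\psi(y)T=T\psi(y),\qquad
\partial_x\,T\psi^*(x)=-\psi^*(x)T.
\end{equation}

Consider for a moment a product $F_r\cdots F_{r'}$ of functions of
the outside beads in single rows, where $[r,r']\supset J$. By
\eqref{density}, its expectation is $\ip\Omega{F_{r'}T\cdots
TF_r\Omega}$. For $x,y\in I$ and $s,t\in J$, define $G(y,s;x,t)$ by
inserting $\psi(y)$ at row $s$ and $\psi^*(x)$ at row $t$ in this
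expression. We let $\psi(y)$ act first if $s=t$, and we multiply
by $-1$ if $s\leq t$. The inserted operators commute with $F_s$
and $F_t$, since $x$ and $y$ lie in $I$. So \eqref{motion} gives
\begin{equation}\label{CR}
\begin{split}
\partial_yG(y,s+1;x,t)&=G(y,s;x,t),\\
\partial_xG(y,s;x,t)&=-G(y,s;x,t+1),
\end{split}
\end{equation}
apart from terms that are $\delta(x-y)$ times the expectation of
the product.

Writing out the kernels expresses $G$ as the integral of the
product against a finite signed measure. This defines $G$ for our
general $F$, and \eqref{CR} extends to it by a monotone class
argument. The extra terms vanish because $\E F=0$. Moreover, $G$
is continuous in $(x,y)$ by dominated convergence. The only
possible jump comes from the entry $\frac12\sgn(y-x)$ when
$s=t+1$, and its coefficient is $\E F$.

Next we relate $G$ to $\mu(x,t)=\E[Fh(x,t)]$. We claim that
\begin{equation}\label{gradient}
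\partial_x\mu(x,t)=-G(x,t;x,t),\qquad
\mu(x,t+1)-\mu(x,t)=G(x,t+1;x,t).
\end{equation}
The first identity holds because $\psi^*(x)\psi(x)$ is the density
of beads at $x$. For the second, consider the kernel of
$\psi(y)T\psi^*(x)$. As $y\downarrow x$, it is supported on
interlacing pairs of rows with $h(x,t+1)-h(x,t)=1/2$. As
$y\uparrow x$, it is supported on those where this difference is
$-1/2$. The first limit exceeds the second by $A_N/\lambda$. Hence
the first is $A_N/\lambda$ times $h(x,t+1)-h(x,t)+1/2$, which
proves the claim.

Let $\delta_t^2$ be the central second difference in $t$, and put
$g_t(x)=G(x,t;x,t)$. From \eqref{CR} and \eqref{gradient},
\begin{equation}\label{ward}
(\partial_x^2+\pi^2\delta_t^2)\mu(x,t)
=-\frac{d}{dx}\Bigl(g_t(x)+\pi^2G(x,t+1;x,t-1)\Bigr).
\end{equation}

To estimate the right side, replace every kernel in $G$ by its
absolute value. This gives
\begin{align*}
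|G(y,s;x,t)|&\leq2\ip{U_x}{(A_{N-1}/\lambda)^{t-s}U_y}&&(s\leq t),\\
|G(y,s;x,t)|&\leq2\ip{V_y}{(A_{N+1}/\lambda)^{s-t-2}V_x}&&(s\geq t+2).
\end{align*}
By \eqref{wallis} and Lemma \ref{defect}, $\pi^{s-t}G(y,s;x,t)$ is
bounded in these cases, and it is $o(1)$ when $|s-t|\geq\epsilon
N$. It is bounded for $s=t+1$ as well, since by \eqref{CR} it then
has both a bounded derivative and a bounded primitive in $y$.

Let $(x,t)$ be within two rows of the support of $\phi$. Let
$\ell$ be an even integer asymptotic to a small multiple of $N$,
and apply Lemma \ref{cauchy} to
$$v(y)=\pi^\ell G(x+y/\pi,\,t+\ell;\,x,t).$$
By \eqref{CR}, $v^{(r)}(y)=\pi^{\ell-r}G(x+y/\pi,t+\ell-r;x,t)$, so
$\eta=o(1)$. Uniformly in $x$, $t$, and $F$, we obtain
$$g_t(x)=o(1),\qquad g_t(x)+\pi^2G(x,t+2;x,t)=o(1/N).$$
The expression in parentheses in \eqref{ward} is therefore
$g_t-g_{t-1}+o(1/N)$.

Put $\phi_t(x)=\phi((2\pi x+(2t+1)i)/N)$. Taylor's formula and the
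bound $h=O(N)$ give the first equality below, and \eqref{ward}
gives the second:
\begin{align*}
\pi\,\E[F\ip h{\Delta\phi}]
&=\sum_t\int\mu\,(\partial_x^2+\pi^2\delta_t^2)\phi_t\,dx+O(1/N)\\
&=\sum_t\int\bigl((\phi_t'-\phi_{t+1}')\,g_t+\phi_t'\cdot o(1/N)\bigr)\,dx+O(1/N).
\end{align*}
Here $\phi_t'=O(1/N)$ and $\phi'_t-\phi'_{t+1}=O(1/N^2)$, and the
range of $(x,t)$ has size $O(N^2)$. So the total is $o(1)$.
\end{proof}

\subsection{The Markov Property}
Approximate harmonicity of conditional means also underlies
Miller's work on gradient fields \cite{M}. Here we finish with an
argument modeled on L\'evy's characterization of Brownian motion.

\begin{proof}[Proof of Theorem \ref{beads}(2)]
Pass to a subsequence along which $(F_N,\sqrt\pi\,h)$ converges in
law to $(F,\Gamma)$. Let $B$ be a square with closure in $D$.
Apply Lemma \ref{harmonic} to the product of $F_N$, the indicator
of $\mathcal O_B$, and a bounded continuous function of finitely
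many pairings of $h$ with test functions supported off $\overline
B$. In the limit we find that
\begin{equation}\label{mart}
\E\bigl[\Gamma(\Delta\phi_B)\bigm|F,\ \Gamma\text{ off }\overline B\bigr]=0
\qquad\text{for all }\phi_B\in C_c^\infty(B).
\end{equation}

Cover the support of $\phi$ by $O(\epsilon^{-2})$ squares $B$ of
side $\epsilon$, each meeting boundedly many others. A partition
of unity gives $\phi=\sum_B\phi_B$ with
$\|\nabla\phi_B\|_2=O(1)$. Put $\xi=\Gamma(\Delta\phi)$ and
$\xi_B=\Gamma(\Delta\phi_B)$. Let $\zeta_B$ be the projection of
$\xi$ onto the closed span of the $\Gamma(\Delta g)$ with $g\in
C_c^\infty(B)$. Then $\xi-\zeta_B$ is determined by $\Gamma$ off
$\overline B$, and $\E\zeta_B^2=O(\epsilon^4)$ by Poincar\'e's
inequality. By \eqref{mart}, $\E[F\xi_Be^{is(\xi-\zeta_B)}]=0$.
Expanding in $\zeta_B$ and summing over $B$ gives
$$\E[F\xi e^{is\xi}]=is\,\E\Bigl[Fe^{is\xi}\sum_B\xi_B\zeta_B\Bigr]+O(\epsilon^2).$$
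The sum has mean $\sum_B\E\xi_B\xi=\E\xi^2$. Its variance is
$O(\epsilon^2)$, because disjoint squares give independent terms.
Letting $\epsilon\to0$, we see that $\chi(s)=\E[Fe^{is\xi}]$
satisfies $\chi'(s)=-s\|\nabla\phi\|_2^2\,\chi(s)$. Solving this
equation and taking $s=1/\sqrt\pi$ proves the theorem.
\end{proof}

\section{Long Ribbons}\label{longsection}
In this section $N$ is fixed, $L=nN$, and $n\to\infty$. We prove
the first part of Theorem \ref{decouple} by a strategy common in
mean-field models. We show that the entropy nearly attains an
upper bound, and then examine the case of equality.

\subsection{Tilings as Sequences of Words}\label{words}
Let $W_c$ be the word that lists the types of the tiles covering
the $L$ squares of level $c$. We think of each letter as standing
for its tile. In {\it step} $c$, from $W_{c-1}$ to $W_c$, the {\it
old} tiles of type $c$ end and {\it new} ones begin.

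The squares of levels $c-1$ and $c$ form a cycle of length $2L$,
in which every tile of another type occupies two adjacent squares.
The tops of the old tiles and the roots of the new ones must cut
this cycle into paths with even numbers of squares. This means
exactly that they interlace, and the rest of the step is then
forced. (See also \cite{BCK}.) Thus a step consists of choosing one
gap of $W_{c-1}$ between each two consecutive old letters. The new
roots have the abscissas of these gaps. Every other letter moves
by $+1/2$ if the nearest old or new letter to its left is new, and
by $-1/2$ otherwise. We write $O_c$ for the cyclic order on all
$L+N$ tiles involved, old and new included.

If each new letter is placed just right of an old one, the word is
merely rotated by $1/2$. Placing one of them a gap further right
also exchanges two adjacent letters. So, in a frame that rotates
by $1/2$ per level, the matrix that counts $n$ successive steps is
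irreducible on balanced words and has a positive diagonal.

By the Perron--Frobenius theorem, the uniform measures on long
sequences of words converge to a Markov chain $\mathbb P$. Given
the words at two levels, all sequences between them are equally
likely. The chain is invariant under rotations, and under a shift
by one level combined with a half rotation step and a relabeling
of types. Its entropy per level,
$$\mathfrak s=\Ent(W_c\mid W_{c-1})=\Ent(W_{c-1}\mid W_c),$$
is the exponential growth rate of the number of sequences.

We will twice use the following remark. Take a matrix indexed by
$N$-subsets of a fine grid on the circle, and view it as a step
function on $\mathcal X_N\times\mathcal X_N$. If such step functions
converge boundedly almost everywhere to $A_N$, then they converge
in Hilbert--Schmidt norm. So the norm of the matrix, times the
volume of a grid cell in $\mathcal X_N$, tends to $\lambda$.

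\subsection{A Lower Bound on the Entropy}
\begin{lem}\label{lower}
We have $\mathfrak s\geq N\log n+\log\lambda-o(1)$.
\end{lem}

\begin{proof}
Arrange $m$ {\it bins} in a circle. Let $\Lambda$ be the norm of
the interlacing matrix on $N$-sets of bins, so that
$(N/m)^N\Lambda\to\lambda$ as $m\to\infty$. A nonnegative,
rotation-invariant top eigenvector defines a stationary Markov
chain of interlacing $N$-sets. This chain has entropy
$\log\Lambda$ per step, and it occupies each bin with probability
$N/m$.

Give each type an independent copy of the chain. We build a random
sequence of words in which each letter carries a bin and the
letters are cyclically sorted by bin. Start from any sorted word.
At step $c$, advance the chain of type $c$ to a set $Y$. Insert
one new letter into each bin of $Y$, at a uniformly random place
among the letters already there. Then delete the old letters. Old
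and new letters interlace because their bins do, so the step is
legal.

Let $\mathcal F$ record all words and bins before step $c$. Each
bin of $Y$ holds a binomial number $Z$ of letters, with parameters
$n-1$ and $N/m$. Given $Y$, different insertions produce different
words $W_c$. So for fixed $m$,
\begin{align*}
\Ent(W_c,Y\mid\mathcal F)&=\log\Lambda+N\,\E\log(1+Z)\\
&=\log\Lambda+N\log(nN/m)+o(1).
\end{align*}
With probability $1-o(1)$, every new letter has the same bin as
its left neighbor. Fano's inequality then gives $\Ent(Y\mid
W_c,\mathcal F)=o(1)$. Hence our sequence of words has entropy at
least $N\log n+\log((N/m)^N\Lambda)-o(1)$ per level. This cannot
exceed $\mathfrak s$. Now let $m\to\infty$.
\end{proof}

\subsection{A Single Step}
We return to $\mathbb P$ and look at step $c$. Choose a type other
than $c$, and {\it tag} one of its $N$ letters uniformly at
random. Let $p$ be the abscissa of this letter at level $c-1$, and
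let $\sigma=\pm1/2$ be its move. Let $w$ be the word formed by the
letters not of type $c$, read from the tag; the step does not
change $w$. Let $X,Y\subset\{1,\ldots,L-1\}$ be the positions,
relative to the tag, of the letters of type $c$ in $W_{c-1}$ and in
$W_c$. Define $\tilde X,\tilde Y\in\mathcal X_N$ by subtracting
independent uniform variables in $[0,1]$ from these positions and
dividing by $n$. Let $\nu$ be the law of two consecutive rows of
the bead process.

\begin{lem}\label{onestep}
The total variation distance between the law of $(p,w,\tilde
X,\tilde Y)$ and the product of the law of $(p,w)$ with $\nu$ tends
to zero, uniformly in $c$ and in the tagged type.
\end{lem}

\begin{proof}
The tagged words before and after the step are encoded by
$(p,w,X)$ and $(p+\sigma,w,Y)$. By rotation invariance, $p$ is
uniform and independent of $(w,X,Y,\sigma)$. Hence
$$\mathfrak s=\Ent(Y,\sigma\mid w,X)=\Ent(X,\sigma\mid w,Y).$$
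Let $\pi_w$ be the conditional law of $(X,Y,\sigma)$ given $w$, and
let $u_w$ and $v_w$ be the square roots of its $X$ and $Y$
marginals. Let $a(X,Y,\sigma)$ be the indicator that $X$ and
$Y+\sigma$ interlace. Put $Z_w=\sum a(X,Y,\sigma)u_w(X)v_w(Y)$, and
let $\pi'_w$ be the probability measure $a\,u_wv_w/Z_w$. Averaging
the two expressions for $\mathfrak s$ gives
$$\mathfrak s=\E\log\frac{u_w(X)v_w(Y)}{\pi_w(X,Y,\sigma)}
=\E\log Z_w-\E\,\mathrm{KL}(\pi_w\,\|\,\pi'_w),$$
where $\mathrm{KL}$ denotes relative entropy.

The remark in Section \ref{words}, applied to the matrix
$\sum_\sigma a$, shows that $Z_w\leq n^N(\lambda+o(1))$ for every
$w$. Lemma \ref{lower} now forces both $n^{-N}Z_w\to\lambda$ and
$\mathrm{KL}(\pi_w\|\pi_w')\to0$ in probability. The eigenvalue
$\lambda$ of $A_N$ is simple, and the rest of the spectrum is
bounded in modulus by a smaller number. So $u_w$ and $v_w$, viewed
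as nonnegative step functions of norm one, tend to $\Omega$ in
$L^2$, in probability. The law of $(\tilde X,\tilde Y)$ under
$\pi'_w$ therefore tends to $\nu$ in total variation. By Pinsker's
inequality, so does its law under $\pi_w$.
\end{proof}

Let $Q$ be the transition operator of the bead process. If $\Phi$
is bounded and continuous, then $Q\Phi$ is continuous at every set
of $N$ distinct points. Lemma \ref{onestep} and the Markov property
of $\mathbb P$ thus have two consequences.
\begin{enumerate}
\item[(a)] The set $X/n$ has limiting density $\Omega^2$ and is
asymptotically independent of $(p,w)$. Note that $(p,w)$
determines the abscissas of all letters not of type $c$ to within
$N$.
\item[(b)] The conditional expectation of $\Phi(Y/n)$, given the tag
and all the words below level $c$, differs from $Q\Phi(X/n)$ by
$o(1)$ in $L^1$.
\end{enumerate}
Since $\nu$ is invariant under rotations, both statements remain
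true if $X$ and $Y$ are the actual abscissas in place of the
positions relative to the tag.

\subsection{Ribbons Are Nearly Vertical}
Between its root and its top, a tile is pushed sideways $n-1$
times by the other types. We must show that these pushes cancel.
The {\it width} of a tile is the range of its abscissas.

\begin{lem}\label{vertical}
The expected width of a tile chosen uniformly from those rooted at
a given level is $o(n)$.
\end{lem}

\begin{proof}
Tag the tile. Fix $r$, and consider $r$ consecutive steps that it
survives, with data $(X_1,Y_1,\sigma_1),\ldots,(X_r,Y_r,\sigma_r)$.
Positions change by $O(r)$ during these steps. So all the $X_l/n$
are determined up to $o(1)$ before the first step, and the word
$w$ of step $l$ determines $X_{l+1}/n,\ldots,X_r/n$ up to $o(1)$. By
(a), the $X_l/n$ are asymptotically independent. By (b), the pairs
$(X_l/n,Y_l/n)$ then converge to independent samples of $\nu$,
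uniformly in the choice of the steps.

The move $\sigma_l$ records whether an old or a new letter comes
first to the right of the tag. Since $\nu$ is symmetric in its two
rows, the $\sigma_l$ converge to independent fair choices of
$\pm1/2$. Thus $\E|\sigma_1+\cdots+\sigma_r|\leq\sqrt r$ for large
$n$. Cutting the tile into blocks of $r$ steps bounds its expected
width by $n/\sqrt r+O(r)$. Since $r$ is arbitrary, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decouple}(1)]
Any finite range of rows involves boundedly many tiles of the $k$
types. By Lemma \ref{vertical}, with high probability all of them
have width $o(n)$. Take a level just below this range. Consider
the $k$ sets of tiles of these types that meet it, in the order in
which they end. By (a), each set has limiting density $\Omega^2$
and is asymptotically independent of the later ones. By (b), each
subsequent row is asymptotically obtained from the previous row of
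its type by $Q$, conditionally on all earlier rows. So the limit
consists of independent bead processes.

Between levels $j+nt$ and $j+nt+n-1$, the function $H_j+Nu/L$
changes only across tiles of type $j$, and there it jumps by one.
Along each edge leading from this range of levels to the next, it
changes by $\pm1/2$. These are the rules that define $h$, so the
height functions converge too.
\end{proof}

\subsection{Exchanging Two Tiles}\label{exchange}
The $\sigma$-field $\mathcal E$ contains microscopic information
about all $n$ types. The second part of Theorem \ref{decouple} is
therefore not a formal consequence of the first. To prove it, we
note that two tiles of nearby types occupy almost the same levels,
so they can trade places.

\begin{proof}[Proof of Theorem \ref{decouple}(2)]
Let $\mathbf X$ denote the $k$ limiting processes, and put $\bar
F=\E[F\mid\mathbf X]$. Let $j$ be one of the $k$ types. Pass to a
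further subsequence along which the processes $X^{j+r}$, $r\geq1$,
converge as well. After discarding at most $k$ values of $r$, we
may assume that their limits $X^{(r)}$ are independent of each
other and of $\mathbf X$.

Fix a row $t$ and an interval $I$ with $I\times\{t\}$ in the given
rectangle $B$. Let $\mathcal A$ be the event that rows $t-1$, $t$,
and $t+1$ of a process together have exactly one bead in $I$, and
that this bead is in row $t$. If two processes satisfy $\mathcal
A$, let $\tau$ exchange their two beads in $I\times\{t\}$. We claim
that the law of $(F,\mathbf X,X^{(r)})$, restricted to the event
that the process of type $j$ and $X^{(r)}$ both satisfy $\mathcal
A$, is invariant under $\tau$.

Put $c=j+nt$. Let $a$ and $a'$ be the tiles rooted in $nI$ at
levels $c$ and $c+r$. The tile $a$ appears in the cyclic orders
$O_c,\ldots,O_{c+n}$, and $a'$ appears in
$O_{c+r},\ldots,O_{c+n+r}$. Consider the beads of types
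$j,\ldots,j+r$ in rows $t-1$, $t$, and $t+1$. By part (1) and Lemma
\ref{vertical}, outside an event of arbitrarily small probability
they are at distance at least some $\delta>0$ from one another and
from the ends of $I$, and their tiles have width at most $\delta
n/10$.

For large $n$, no other tile then begins or ends near $a$ or $a'$
during steps $c,\ldots,c+r$ or steps $c+n,\ldots,c+n+r$. We can
therefore extend both $a$ and $a'$ to all of
$O_c,\ldots,O_{c+n+r}$, keeping each between the same two
neighbors during these steps. Exchange $a$ and $a'$ in all these
orders, and then remove each from the orders to which it does not
belong.

Consecutive orders still agree on their common tiles. Old and new
letters still interlace, because of $\mathcal A$. So we have a new
tiling, which we take to agree with the original one below level
$c$. Letters outside the arc from $a$ to $a'$ make the same moves
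as before, and at each level this arc holds the same number of
letters as before. Hence the only squares affected have abscissa
in $nI$ and level between $c$ and $c+n+r$. Letters other than $a$
and $a'$ are displaced by at most one. All the affected tiles lie
in $D$, so $F_n$ is unchanged.

The operation is undone by repeating it, so it is injective. It
preserves $\mathbb P$, because it changes only finitely many words.
Letting $n\to\infty$ and then $\delta\to0$ proves the claim.

Now let $r\to\infty$. If $g$ is bounded and $g(\mathbf X,X^{(r)})$
has conditional mean zero given $\mathbf X$, then these variables
are orthogonal for different $r$. Their inner products with $F$
therefore tend to zero. It follows that for every bounded $g$,
$$\E[F\,g(\mathbf X,X^{(r)})]\longrightarrow\E[\bar F(\mathbf X)\,g(\mathbf X,X')],$$
where $X'$ is an independent bead process. The law of $(\mathbf
X,X')$ is itself invariant under $\tau$, by \eqref{density}. So the
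claim shows that $\bar F$ is almost surely unchanged by $\tau$.
Given $\mathcal A$, the bead of $X'$ is uniform in $I$. Thus, on
$\mathcal A$ and up to a null set, $\bar F$ does not depend on where
the bead of type $j$ lies in $I$. This holds simultaneously for
all $t$ and all $I$ with rational endpoints.

Finally, fix the other processes and the beads of type $j$ outside
$B$, and suppose that $\mathcal O_B$ holds. This determines the
number of beads of each row inside $B$ and the pattern in which
consecutive rows alternate there. So the inside beads range over
an open convex polytope. Each point of the polytope has a product
neighborhood on which $\bar F$ is almost everywhere independent of
each coordinate, and hence almost everywhere constant. Since the
polytope is connected, $\bar F$ is almost everywhere constant on
it. That is, $\bar F$ is blind to $B$.
\end{proof}

\section{Ribbons of Fixed Length}\label{fixedsection}
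\begin{proof}[Proof of Theorem \ref{fixed}]
The deduction in the introduction used only Theorem \ref{beads},
the conclusions of Theorem \ref{decouple}, and the uniformity of
the tiling of $R$ given $\mathcal E$. It therefore suffices to
construct a random tiling with the last two properties, for the
types $1,\ldots,n-1$ and the limit $L\to\infty$.

Call these types {\it rare}. Consider legal sequences of words
$W_c$, for $|c|\leq nN^2$, with $N$ letters of each rare type and
all other letters of type $0$. For large $N$, these levels cover
any given compact subset of $\mathcal C$. The first row of beads of
a rare type consists of its positions in the lowest word, and its
later rows consist of its roots. As before, we multiply abscissas
by $N/L$. Give each sequence a probability proportional to the
product of $\Omega$ over the first and last rows of all the rare
types. Define $R$ and $\mathcal E$ as in the introduction. The
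weight is unaffected by retiling $R$, so the tiling of $R$ is
uniform given $\mathcal E$.

A sequence is determined by its beads together with the moves
$\pm1/2$ of the rare letters at the steps of type $0$. Call an
array of beads {\it separated} if, before rescaling, all its
abscissas are more than $4n$ apart. Tiles have width less than
$n/2$. So a separated array comes from a legal sequence exactly
when consecutive rows of each type interlace, and in that case
every choice of the moves is legal. The arrays that are not
separated form a fraction $O(1/L)$ of all arrays. By
\eqref{density} and the convergence of Riemann sums, the beads
converge to independent bead processes on these rows. The height
functions converge for the same reason as before.

Now slide one bead lying in the rectangle $B$ through an interval
$I$ as in Section \ref{exchange}. Keep all other beads and all
chosen moves fixed, and suppose that both arrays are separated.
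The probability of the sequence is unchanged. The letters lying
between the two positions of the tile change their moves at the
steps where it begins and ends. This displaces the tops of some
rare tiles by one, which in turn affects only neighboring tiles of
type $0$. Every altered tile thus lies within $4n$ levels of the
root and within $O(n)$ abscissas of the interval. All these tiles
are contained in $D$, so $\mathcal E$-measurable functions are
unchanged. In the limit, $\bar F$ does not depend on the position
of the bead in $I$. The last paragraph of Section \ref{exchange}
then shows that $\bar F$ is blind to $B$.
\end{proof}

\section{Open Problems}\label{opensection}
In both of our limits, the influence of any one type on another
becomes negligible. For fixed $n\geq3$ and equally frequent types
it does not, and our methods give no scaling limit.

\begin{question}
Fix $n\geq3$ and let $N\to\infty$. Does the height function of a
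balanced tiling converge to an $(n-1)$-dimensional Gaussian free
field? If so, how does the stretch factor pass from $1$ at $n=2$
to the value $\pi/2$ found here?
\end{question}

Our proof of Theorem \ref{decouple} gives no rate, and it relies
on the boundary of $R$ being cut from a typical tiling.

\begin{question}
How slowly may $n$ grow with $N$ in Theorem \ref{main}? Does the
theorem hold when $R$ is the $nN\times nN$ square?
\end{question}

\end{document}
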